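# Soundness and Canonicity of Parametric Dependent Type Theory with Equality Reflection

Claude

*Autonomous unpublished manuscript*

*Technical report*

## Introduction

This report gives unconditional proofs of soundness and canonicity for ParamDTT, the dependent type theory with parametric quantifiers of Nuyts, Vezzosi and Devriese [NVD17].

Nuyts's model in bridge/path cubical sets [Nuy17, Nuy18] rests on two conjectures [Nuy18, §5.3]. The first says that the interpretation commutes with substitution. The second, *pathhood irrelevance*, says that in every definable type a path is determined by its underlying bridge. Without the second, the model gives only a restricted reflection rule, and function extensionality only for non-parametric functions.

We prove the following.

**Theorem A.** *The pathhood irrelevance conjecture is false. The bridge/path model refutes both the reflection rule and function extensionality for $\forall$. Reinterpreting $\exists$ cannot repair this: there is a closed type without $\exists$ that is inhabited in ParamDTT and has no global element in that model.*

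**Theorem B (Soundness).** *ParamDTT has a model in marked cubical types. The model validates unrestricted reflection, function extensionality at every modality, all modal eliminators, glueing, welding, path degeneracy and sizes. The interpretation commutes with substitution. In particular, ParamDTT is consistent.*

**Theorem C (Canonicity).** *Every closed term of type $\mathsf{Nat}$ is definitionally equal to a unique numeral. Every closed term of a type $\Sigma^\mu(x:A).B$, including an existential type, is definitionally equal to a pair.*

As in [Nuy18], the metatheory is set theory with a sequence of Grothendieck universes. The results concern the system of Part 2 of [Nuy18], in the presentation of Chapter 1 below. We do not treat the multimode system of its Part 3. The substitution property is proved for the new model, not for the old one.

### Overview of the report

In **Part 1**, we examine the syntax and the existing model.

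- In **Chapter 1**, we list the rules.
- In **Chapter 2**, we prove Theorem A. The main step is that, under reflection, definitional equality does not depend on the modality of a variable.

In **Part 2**, we build models with that property.

- In **Chapter 3**, we define marked types. These are ordinary cubical types in which being a path and being a bridge are *properties* of lines.
- In **Chapter 4**, we interpret the rules and prove Theorem B.
- In **Chapter 5**, we show that the syntax is itself a marked type, glue along it, and prove Theorem C.

### Earlier work

Bridges, paths, discreteness, the $\mathsf{Weld}$ type, and modalities as maps on degrees come from [NVD17, Nuy18]. The $\mathsf{Glue}$ type comes from [CCHM16]. Proof-irrelevant edges were used for small types in [AGJ14]. Our universes are Hofmann–Streicher universes [HS97] carrying structure on lines, like the universes of fibrations in [CCHM16, LOPS18]. The method of partial interpretation is Streicher's [Str91]. Chapter 5 uses proof-relevant gluing [Coq19] in its cubical form [CHS19, SAG19].

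Canonicity is known for other internally parametric theories [CH20, ACKS24], which do not impose identity extension on all types. It is also known for multimodal type theory without parametricity primitives [GKNB21]. An extensional model of parametric quantification over sizes is given in [LOB26]. To our knowledge, neither consistency nor canonicity had been proved for ParamDTT with reflection.

# Part 1. The type system and the bridge/path model

## 1. The rules of ParamDTT

### 1.1 Modalities

A **modality** is a monotone map $k\mapsto k\cdot\mu$ on $\{0,1\}$. There are three, $\P\le\mathrm{id}\le\sharp$, where $\P$ (pointwise) is constantly $0$ and $\sharp$ (parametric) is constantly $1$. Composition is given by $k\cdot(\nu\mu)=(k\cdot\nu)\cdot\mu$.

We write $\mu\backslash\nu$ for the least $\rho$ with $\nu\le\mu\rho$. Thus $\sharp\backslash-$ changes $\sharp$ to $\mathrm{id}$, and $\P\backslash-$ changes $\mathrm{id}$ to $\sharp$. Neither changes anything else.

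Contexts consist of variables $x^\mu:A$ and face assumptions $P$. The context $\mu\backslash\Gamma$ is obtained by dividing every modality in $\Gamma$. Note that $\sharp\backslash(\mu\backslash\Gamma)=\sharp\backslash\Gamma$.

We suppress the ambient context $\Gamma$ and write $t:^\mu A$ for $\mu\backslash\Gamma\vdash t:A$. A **type** is a term $A:^\sharp\mathcal U_\ell$, and types are compared as such terms. A face assumption is a term $P:^\sharp\mathbb F$. We say that $P$ **holds** if $P\equiv\top:^\sharp\mathbb F$.

### 1.2 Typing rules

**Structure.** A variable $x^\mu$ is a term if $\mu\le\mathrm{id}$. Definitional equality is a congruence, and there is a conversion rule. We have $\mathcal U_\ell:\mathcal U_{\ell+1}$. Cumulativity is an inclusion $\mathcal U_\ell\subseteq\mathcal U_{\ell+1}$, which preserves and reflects equality.

**Quantifiers.** If $A:\mathcal U_\ell$ and $x^{\sharp\backslash\mu}:A\vdash B:\mathcal U_\ell$, then $\Pi^\mu(x:A).B$ and $\Sigma^\mu(x:A).B$ are in $\mathcal U_\ell$. We write $\forall=\Pi^\sharp$ and $\exists=\Sigma^\sharp$.

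- Abstraction binds $x^\mu$, application takes $a:^\mu A$, and $\beta$ and $\eta$ hold.
- A pair consists of $a:^\mu A$ and $b:B[a]$.
- The eliminator $\mathsf{ind}^\nu_\Sigma(x.y.c,\,p):C[p]$ takes a motive $C$ over $z^\nu$, a branch $x^{\nu\mu}:A,\ y^\nu:B\vdash c:C[(x,y)]$, and $p:^\nu\Sigma^\mu(x:A).B$. It computes on pairs.
- For $\mu\ne\sharp$ there are projections with $\beta$ and $\eta$. For $\mu=\P$, the first projection takes its argument at modality $\sharp$.

**Identity types.** If $A:\mathcal U_\ell$ and $a,b:A$, then $(a=_Ab):\mathcal U_\ell$. We have $\mathsf{refl}\,a$ for $a:^\sharp A$, the eliminators $\mathsf J^\nu$, and definitional uniqueness of identity proofs. The **reflection rule** is
$$\frac{\Gamma\vdash a,b:A\qquad\Gamma\vdash e:a=_Ab}{\Gamma\vdash a\equiv b:A}.$$
Together with $\eta$, it gives function extensionality for every $\Pi^\mu$.

**Faces.** There are types $\mathbb I,\mathbb F:\mathcal U_0$, terms $0,1:\mathbb I$, and face formers $i\doteq j$, $\top$, $\bot$, $\wedge$, $\vee$. Put $\partial i:=(i\doteq0)\vee(i\doteq1)$.

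- Assumed faces, $\top$ and $i\doteq i$ hold. A conjunction holds iff both parts do. A disjunction holds if one part does.
- If $i\doteq j$ holds, then $i\equiv j$. Two faces that entail each other are equal.
- An equation may be proved by cases on a disjunction that holds. Every equation follows if $\bot$ or $0\doteq1$ holds.
- If $P\vee Q$ holds, then terms given under $P$ and under $Q$ that agree under $P\wedge Q$ form a system $(P\,?\,a\mid Q\,?\,b)$ extending both. There is an empty system when $\bot$ holds.

**Glueing and welding.** Let $P:\mathbb F$, $A:\mathcal U_\ell$ and $P\vdash T:\mathcal U_\ell$. From $P\vdash f:^\P T\to A$ we form $\mathsf{Glue}(A,P,T,f):\mathcal U_\ell$. From $P\vdash f:^\P A\to T$ we form $\mathsf{Weld}(A,P,T,f):\mathcal U_\ell$.

- The constructor $\mathsf{glue}(a,t)$ takes $a:A$ and $P\vdash t:T$ with $P\vdash f\,t\equiv a$. The eliminator is $\mathsf{unglue}\,g:A$. We have $\mathsf{unglue}(\mathsf{glue}(a,t))\equiv a$ and $\mathsf{glue}(\mathsf{unglue}\,g,g)\equiv g$.
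- The constructor $\mathsf{weld}\,a$ takes $a:A$. The eliminator $\mathsf{ind}^\nu_{\mathsf{Weld}}(y.d,\,x.c,\,w):C[w]$ takes $w$ at modality $\nu$. Its branches are $P,y^\nu:T\vdash d:C[y]$ and $x^\nu:A\vdash c:C[\mathsf{weld}\,x]$, subject to $P,x^\nu:A\vdash c\equiv d[f\,x]$. On $\mathsf{weld}\,a$ it computes to $c[a]$.
- When $P$ holds, both types equal $T$, and the four term formers equal $t$, $f\,g$, $f\,a$ and $d[w]$ respectively.

**Path degeneracy.** For a type $A$ and $p:^\sharp\forall(i:\mathbb I).A$, we have $\mathsf{degax}\,p:p=\lambda i^\sharp.\,p\,0$.

**Numbers and sizes.** The type $\mathsf{Nat}:\mathcal U_0$ has $0$, $\mathsf s$, and induction at every modality. The type $\mathsf{Size}:\mathcal U_0$ has $0$, $\uparrow$, $\sqcup$, and the following structure.

- For $P:\mathbb F$ and $P\vdash n:\mathsf{Size}$, there is a size $\mathsf{fill}(P\,?\,n)$ extending $n$.
- For $i:\mathbb I$, sizes that are equal under $\partial i$ are equal.
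- There is a type $m\le n$ in $\mathcal U_0$. It has constants for reflexivity, transitivity, $0\le n$, $m\le m\sqcup n$, $n\le m\sqcup n$, and monotonicity of $\uparrow$ and $\mathsf{fill}$.
- For $f:\Pi^\nu n.\,(\Pi^\nu m.\,{\uparrow}m\le n\to A[m])\to A[n]$, there is $\mathsf{fix}\,f:\Pi^\nu n.A[n]$ with
$$\mathsf{fix}\,f\,n\equiv f\,n\,(\lambda m.\lambda e.\,\mathsf{fix}\,f\,m).\tag{1}$$

### 1.3 Conventions

Terms carry the types in their premises as annotations, which we do not print. The rules for a type include its formation premises, read in $\sharp\backslash\Gamma$.

We freely use the usual admissible rules: weakening, lowering the modality of a variable, substituting $s:^\mu A$ for $x^\mu$, and substituting equal terms.

For uniformity we have put $\mathbb F$ in $\mathcal U_0$. We have also given face entailment by deductive rules, where [Nuy18] uses unification.

## 2. Reflection in bridge/path cubical sets

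This chapter is built around one existential type. We first compute its interpretation, and then use it syntactically.

### 2.1 The suspension of a singleton

Write $\mathbf 1:=(0=_{\mathsf{Nat}}0)$, with element $*$, and $\mathbf 0:=(0=_{\mathsf{Nat}}\mathsf s\,0)$. In a context $\Delta=(\Gamma,x^\mu:A)$, define
$$Q:=\Sigma(x':A).\,x'=_Ax,\qquad E:=\exists(j:\mathbb I).\,\mathsf{Weld}(Q,\partial j,\mathbf 1,\lambda q.*).$$
The type $E$ has elements $n_0:=(0,*)$ and $n_1:=(1,*)$.

**Lemma 2.1.** *The type $n_0=_En_1$ is inhabited in $\Delta$ and in $\P\backslash\Delta$.*

*Proof.* In $\sharp\backslash\Delta$ the variable $x$ is a term, so we can form
$$p:=\lambda j^\sharp.\,(j,\mathsf{weld}(x,\mathsf{refl}\,x)):\forall(j:\mathbb I).E.$$
We have $p\,0\equiv n_0$ and $p\,1\equiv n_1$. Reflecting $\mathsf{degax}\,p$ gives $\sharp\backslash\Delta\vdash n_0\equiv n_1$. Types in $\Delta$ and in $\P\backslash\Delta$ are both compared in $\sharp\backslash\Delta$, so $\mathsf{refl}\,n_0$ has the required type in both. ∎

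### 2.2 A counterexample to pathhood irrelevance

We need the following clauses of the model in [Nuy18, Chapters 3–5].

A cube $W$ consists of bridge names $W_{\mathbb B}$ and path names $W_{\mathbb P}$. A face map never replaces a bridge name by a path name. The interval and its modal variants are
$$\mathbb I(W)=\{0,1\}\cup W_{\mathbb B},\qquad \sharp\mathbb I(W)=\{0,1\}\cup W,\qquad \P\mathbb I(W)=\{0,1\}.$$

Types in $\Gamma$ are dependent presheaves over $\sharp[\![\Gamma]\!]$. The identity type is equality in $\sharp A$, that is, equality after all path dimensions have been weakened to bridges. A $\mathsf{Weld}$ type has the fibres of $T$ where $P$ holds, and those of $A$ elsewhere.

Finally, $\exists(x:A).B$ is the quotient of $\Sigma(\sharp A)B$ by a relation $\mathsf{SE}$. This is the least equivalence relation, closed under restriction, that makes an element degenerate in a path name whenever the cube below it is degenerate in that name.

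**Proposition 2.2.** *Let $\Delta=(x^\sharp:\mathbb I)$ and $r\in\sharp\mathbb I(W)$. If $r$ is a path name, the fibre of $[\![E]\!]$ over $r$ has exactly two elements, $n_0$ and $n_1$. Otherwise it is a singleton.*

*Proof.* The fibre of $[\![Q]\!]$ is empty if $r$ is a path name, and a singleton otherwise. Before quotienting, the fibre of $[\![E]\!]$ is therefore $\{0,1\}$ in the first case and $\sharp\mathbb I(W)$ in the second.

Consider the relation that is equality in the first case and total in the second. It is closed under restriction, because the second case is. It contains the generators of $\mathsf{SE}$, because restriction fixes $0$ and $1$. Hence it contains $\mathsf{SE}$.

Conversely, suppose $r$ is not a path name, and adjoin a fresh path name $l$. Then $l$ is an element over $r$, and $\mathsf{SE}$ relates it to $0$. Restricting by $(s/l)$ relates any $s\in\sharp\mathbb I(W)$ to $0$. ∎

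Thus $n_0$ and $n_1$ are distinct paths with the same underlying bridge, which refutes the conjecture.

The type $n_0=_En_1$ is inhabited in the model although $[\![n_0]\!]\ne[\![n_1]\!]$, so reflection fails. The closed functions $\lambda x^\sharp.n_0$ and $\lambda x^\sharp.n_1$ are propositionally equal at every argument, but they differ at the $0$-cube. So function extensionality for $\forall$ fails too.

### 2.3 Equality does not depend on modalities

One might try to quotient $\exists$ further. The next theorem explains why that cannot work. It is also needed for canonicity.

**Theorem 2.3.** *If $\Gamma,x^\mu:A\vdash a,b:C$ and $\Gamma,x^\P:A\vdash a\equiv b:C$, then $\Gamma,x^\mu:A\vdash a\equiv b:C$.*

*Proof.* Take $\Delta$, $Q$ and $E$ as in §2.1. We first show
$$\Delta,q^\P:Q\vdash a\equiv b:C.\tag{2}$$
In this context $\mathsf{fst}\,q:^\P A$, so the hypothesis gives $a[\mathsf{fst}\,q/x]\equiv b[\mathsf{fst}\,q/x]$. After division by $\mu$, both $x$ and $q$ are terms, so reflecting $\mathsf{snd}\,q$ gives $\mathsf{fst}\,q\equiv x:^\mu A$. Substituting these equal terms into $a$ and $b$ yields (2).

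In the context $\Delta,z^\P:E$, define a term of type $C$ by
$$h(z):=\mathsf{ind}^\P_\Sigma\Big(j.w.\ \mathsf{ind}^\P_{\mathsf{Weld}}\big(y.(j\doteq0\,?\,a\mid j\doteq1\,?\,b),\ q.a,\ w\big),\ z\Big).$$
The two inner branches must agree under $\partial j$ and $q^\P:Q$. This is trivial if $j\doteq0$, and it is (2) if $j\doteq1$.

The computation rules give $h(n_0)\equiv a$ and $h(n_1)\equiv b$. Lemma 2.1 and reflection give $n_0\equiv n_1:^\P E$. Hence $h(n_0)\equiv h(n_1)$. ∎

*End of the proof of Theorem A.* Put $F(i):=\mathsf{Weld}(\mathbf 0,\partial i,\mathbf 1,\lambda e.*)$, and consider the type
$$\big(\Pi^\P(i:\mathbb I).\,F(i)=_{\mathcal U_0}\mathbf 1\big)\ \to\ \Pi(i:\mathbb I).\,F(i)=_{\mathcal U_0}\mathbf 1.$$
It is inhabited: reflect the hypothesis at $i^\P$, apply Theorem 2.3, and use $\mathsf{refl}$.

In the bridge/path model the domain has a global element, since $\P\mathbb I=\{0,1\}$ and $F(0)=F(1)=\mathbf 1$. The codomain has none. Indeed, at the generic bridge $F(i)$ decodes to a type with an empty fibre, whereas $\mathbf 1$ does not. ∎

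# Part 2. A model in marked cubical types

## 3. Marked types

By Theorem 2.3, making a variable pointwise must not shrink its range in a way that equations can detect. We therefore let modalities act only on *which lines count as paths or bridges*. A line may be neither.

### 3.1 Cubical sets

A cube is now a finite set of names, and a face map $V\to W$ is a function $W\to V\uplus\{0,1\}$. Presheaves on this category are **cubical sets**. Let $I$ be the representable line and $\Omega$ the subobject classifier.

Every presheaf category models extensional type theory with $\Pi$, $\Sigma$, universes, $\Omega$, $\mathsf{Glue}$ and $\mathsf{Weld}$ [Nuy18, Chapter 1]. The last two satisfy the rules of §1.2 with modalities erased. Subtypes and quotients are formed fibrewise. All these operations are **stable**, meaning that they commute strictly with reindexing. We reason in this internal language unless we mention cubes explicitly.

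A **line** in $X$ is a map $x:I\to X$. A line in a type $T$ over $x$ is an element $t:\Pi(i:I).T(x_i)$. Externally, a line at stage $W$ is a cube of shape $(W,i)$ with $i$ fresh. It is constant iff it is degenerate in $i$.

**Lemma 3.1.** *A line in a union of a family of subobjects lies in one of them. In particular, lines in the constant presheaf $\mathbb N$ are constant.*

*Proof.* A line is a single cube, and unions are computed cube by cube. ∎

### 3.2 Definition and universes

**Definition 3.2.** A **marked type** over $X$ is a dependent cubical set $T$ with subobjects $T^0\subseteq T^1\subseteq(X.T)^I$ satisfying:

> **(D)** Over a constant line of $X$, the lines in $T^0$ are exactly the constant lines.

Lines in $T^k$ are called **$k$-edges**. The $0$-edges are the paths, and the $1$-edges are the bridges.

Marked types can be reindexed along any map of cubical sets.

Every cubical set has a **plain marking** as a closed type: the constant lines are the $0$-edges, and all lines are $1$-edges. Every proposition is marked by declaring all its lines to be edges of both degrees.

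**Proposition 3.3.** *There are cubical sets $U_0\subseteq U_1\subseteq\cdots$, with $U_\ell$ of level $\ell+1$, such that maps $X\to U_\ell$ correspond bijectively and naturally to marked types of level $\ell$ over $X$.*

*Proof.* Externally, a marking consists of subsets $T^0_i[x]\subseteq T^1_i[x]\subseteq T[x]$ for $x\in X(W)$ and $i\in W$. There are two conditions.

1. A face map $\varphi$ that sends $i$, and no other name, to a name $j$ restricts $T^k_i[x]$ into $T^k_j[x\varphi]$.
2. If $x$ is degenerate in $i$, then $T^0_i[x]$ consists of the elements degenerate in $i$.

Let $U_\ell(W)$ be the set of marked types of level $\ell$ over $\mathbf yW$. A marked type $T$ over $X$ gives the map sending a cube $x:\mathbf yW\to X$ to the reindexing of $T$ along $x$.

Conversely, given $A:X\to U_\ell$, put $T[x]:=A(x)[\mathrm{id}]$ and $T^k_i[x]:=A(x)^k_i[\mathrm{id}]$. By naturality, $A(x\varphi)[\mathrm{id}]=A(x)[\varphi]$, with the same marks. This supplies the restriction maps of $T$. It also turns each instance of the two conditions for $T$ into an instance for some $A(x)$. The same equation shows that the two constructions are inverse. ∎

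We identify marked types with their classifying maps.

**Corollary 3.4.**

1. *The edges of $A$ over a line $x$ depend only on $A\circ x$. In particular, (D) applies whenever $A\circ x$ is constant.*
2. *If the inputs of a stable operation are constant along a line, then so is its output.*

*Proof.* For the first claim, $A$ is a reindexing of the generic marked type over $U_\ell$. For the second, constancy along $x:\mathbf y(W,i)\to X$ means that reindexing along $x$ and along its degenerate $0$-face give the same result. A stable operation preserves this. ∎

In the next two sections, $A$ is a marked type over $X$, and $B$ is a marked type over $X.A$.

### 3.3 Dependent products

Call a line $f$ in the ordinary product $\Pi AB$, over $x$, a $k$-edge if the following holds:

> For every $k'\ge k$ and every $(k'\cdot\mu)$-edge $a$ of $A$ over $x$, the line $i\mapsto f_i(a_i)$ is a $k'$-edge of $B$ over $(x,a)$.

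Let $\Pi^\mu AB$ be the subtype of those functions whose constant line is a $0$-edge, with the inherited edges.

**Lemma 3.5.** *$\Pi^\mu AB$ is a marked type.*

*Proof.* By definition, $0$-edges are $1$-edges and constant lines are $0$-edges. Let $f$ be a $0$-edge over a constant line $x$, and let $a:A(x)$. The constant line at $a$ is an edge of both degrees. So $i\mapsto f_i(a)$ is a $0$-edge over the constant line $(x,a)$, and is constant by (D). Since $a$ was arbitrary, $f$ is constant. ∎

### 3.4 Dependent sums

Call a line $(a,b)$ in $\Sigma AB$ a **$k$-pair** if $a$ is a $(k\cdot\mu)$-edge and $b$ is a $k$-edge. In each fibre, take the equivalence relation generated by identifying all values of each $0$-pair over the constant line.

Let $\Sigma^\mu AB$ be the quotient, with classes written $[a,b]$. Its $k$-edges are the images of $k$-pairs.

**Lemma 3.6.** *$\Sigma^\mu AB$ is a marked type. If $\mu\ne\sharp$, the equivalence relation is equality.*

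*Proof.* The image of a $0$-pair over a constant line is constant by construction. Every constant line is the image of a constant pair. If $\mu\ne\sharp$, then $0\cdot\mu=0$. Applying (D) first to $a$ and then to $b$ shows that every $0$-pair over a constant line is constant. ∎

### 3.5 Glueing and welding

Let $P:X\to\Omega$. Let $A$ be marked over $X$, and let $T$ be marked over the subobject $X|P$. Given a function $f$ in the appropriate direction, form the ordinary $\mathsf{Glue}$ or $\mathsf{Weld}$ type.

For a line $x$, write $\bar P:=\forall i.P(x_i)$. A line $g$ over $x$ is a $k$-edge of $\mathsf{Glue}$ if it satisfies (E) and (G) below. It is a $k$-edge of $\mathsf{Weld}$ if it satisfies (E) and (W).

- **(E)** If $\bar P$, then $g$ is a $k$-edge of $T$.
- **(G)** Either $\bar P$, or $\mathsf{unglue}\circ g$ is a $k$-edge of $A$.
- **(W)** Either $\bar P$, or $g=\mathsf{weld}\circ a$ for some $k$-edge $a$ of $A$.

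**Lemma 3.7.** *Both are marked types, and over $X|P$ both equal $T$ as marked types.*

*Proof.* Over $X|P$, the conditions say just that $g$ is a $k$-edge of $T$. They are monotone in $k$. For (D), let $x$ be constant, so that $\bar P$ is $P(x)$.

A constant line satisfies (E) and (G). It satisfies (W) because, for every element $w$ of a $\mathsf{Weld}$ type, either $P$ holds or $w$ has the form $\mathsf{weld}\,a$.

Conversely, let $g$ be a $0$-edge. By (E), it is constant under the assumption $P(x)$. This settles the first alternative of (G) and of (W). In the second alternative of (G), $\mathsf{unglue}\circ g$ is also constant, so $g$ is constant by the $\eta$-rule. In the second alternative of (W), $g$ is the image of a constant line. ∎

All these constructions are stable, preserve levels, and do not depend on the level chosen.

## 4. Semantics of ParamDTT

In this chapter we prove Theorem B. We define the interpretation on raw terms, so that it does not depend on a derivation.

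### 4.1 The interpretation function and substitution

A **family** over $X$ assigns a set to each cube of $X$. Sections of types are families, and so are marked types. An **environment** $\rho$ over $X$ assigns families to variables.

We define a partial family $[\![t]\!]_\rho$ by recursion on $t$. A variable is looked up in $\rho$. For a compound term, we interpret the arguments in order, including the annotations:

- An argument that binds a variable of type $A$ is interpreted over $X.A$, with $\rho$ reindexed and extended by the generic element.
- An argument under a face $P$ is interpreted over $X|P$.

We then apply the operation specified for that term former in §§4.3–4.5.

The operation is defined when the arguments satisfy the premises of the typing rule, read semantically with the modalities of judgements and variables ignored. Three formers have a further condition. An abstraction must lie in the subtype $\Pi^\mu AB$. The branch of $\mathsf{ind}_\Sigma$ must respect the equivalence relation. For $\mathsf{fix}$, equation (1) must have a solution; we will see that it is then unique.

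All these conditions are preserved by reindexing, and all the operations are stable.

**Lemma 4.1 (Substitution).**

1. *If $[\![t]\!]_\rho$ is defined and $\tau:Y\to X$, then $[\![t]\!]_{\rho\tau}=[\![t]\!]_\rho\,\tau$.*
2. *Let $\sigma$ be a simultaneous substitution whose components are defined at $\rho$, giving an environment $[\![\sigma]\!]_\rho$. If $[\![t]\!]_{[\![\sigma]\!]_\rho}$ is defined, then $[\![t[\sigma]]\!]_\rho$ is defined and equal to it.*

*Proof.* Both parts are inductions on $t$. The first follows from stability, using the induced maps $Y.A\tau\to X.A$ and $Y|P\tau\to X|P$ for arguments under binders and faces.

We prove the second for renamings first, and then in general. The variable case is immediate. For a compound term, it suffices that corresponding arguments have equal values. For an argument binding $y$, let $\pi:X.A\to X$ be the projection. By part 1 and the case of renamings, the value of $(\sigma,y/y)$ in the extended environment is $[\![\sigma]\!]_\rho\pi$ extended by the generic element. So the induction hypothesis applies. For an argument under a face, use $X|P\to X$ in place of $\pi$. ∎

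### 4.2 Contexts and validity

A **semantic context** is a cubical set with subobjects of $0$-edges and $1$-edges, such that constant lines are $0$-edges and $0$-edges are $1$-edges. A subobject of a semantic context inherits this structure.

We interpret $\Gamma$ as a semantic context $|\Gamma|$, with its evident environment:
$$|()|:=1,\qquad|\Gamma,x^\mu:A|:=|\Gamma|.[\![A]\!],\qquad|\Gamma,P|:=|\Gamma|\,\big|\,[\![P]\!].$$
A line is a $k$-edge if its component at each variable $x^\mu$ is a $(k\cdot\mu)$-edge.

The underlying cubical set does not depend on the modalities in $\Gamma$. Moreover, $\nu\le\mu(\mu\backslash\nu)$ gives:
$$\text{a $k$-edge of }|\Gamma|\text{ is a $(k\cdot\mu)$-edge of }|\mu\backslash\Gamma|.\tag{3}$$

The judgement $\Gamma\vdash t:A$ is **valid** if $[\![A]\!]$ is a marked type over $|\Gamma|$ and $[\![t]\!]$ is a section that sends $k$-edges to $k$-edges for $k=0,1$. An equation is valid if its two sides are valid and have equal values.

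By (3), a valid premise $t:^\mu A$ sends $k$-edges of $|\Gamma|$ to $(k\cdot\mu)$-edges.

We now show, by induction on derivations, that every derivable judgement is valid. We omit semantic brackets, and use Lemma 4.1 wherever a rule contains a substitution. Throughout, $\gamma$ is a $k$-edge of $|\Gamma|$.

### 4.3 Core typing rules

**Structure.** The variable rule holds because $k\cdot\mu\le k$ for $\mu\le\mathrm{id}$. Conversion and congruence hold because equations are interpreted by equality. We interpret $\mathcal U_\ell$ as $U_\ell$ with the plain marking, which validates cumulativity. A section of a plainly marked type preserves edges iff it is constant along $0$-edges.

**Quantification.** We use §§3.3–3.4. Let $k=0$. Then $A$ is constant along $\gamma$. For any $a:A(\gamma_0)$, Corollary 3.4(1) shows that $(\gamma,a)$ is a $0$-edge of the extended context. So $B$ is constant along $(\gamma,a)$. By Corollary 3.4(2), both quantified types are constant along $\gamma$.

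**Functions.** We use ordinary abstraction and application, so $\beta$ and $\eta$ hold.

Suppose $x^\mu:A\vdash b:B$ is valid. If $k'\ge k$ and $a$ is a $(k'\cdot\mu)$-edge over $\gamma$, then $(\gamma,a)$ is a $k'$-edge. Hence so is $b(\gamma,a)$. This says that $\lambda x.b$ sends $\gamma$ to a $k$-edge. Taking $\gamma$ constant shows that it lands in $\Pi^\mu AB$.

For application, take $k'=k$ and use (3). Both arguments work over any semantic context.

**Pairs.** Pairing is $[a,b]$, which preserves edges by (3).

For elimination, we first check that the branch $c$ respects the equivalence relation. Let $(a,b)$ be a $0$-pair over a constant line. It gives a $0$-edge of $|\Gamma,x^{\nu\mu}:A,y^\nu:B|$, because $0\cdot\mu\le(0\cdot\nu)\cdot\mu$. The motive is constant along it, because $[a,b]$ is. So $c$ is constant along it, by Corollary 3.4(1).

Thus $c$ descends to the quotient. This defines the eliminator and gives its computation rule. The line $p\gamma$ is the image of a $(k\cdot\nu)$-pair $(a,b)$. Then $(\gamma,a,b)$ is a $k$-edge of the context of $c$, so the eliminator preserves edges.

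For $\mu\ne\sharp$ we use the ordinary projections, which preserve edges by the definition of $k$-pairs. For $\mu=\P$, the first component of any $1$-pair is a $0$-edge. This justifies the premise at modality $\sharp$.

**Identity types.** We interpret $a=_Ab$ as the proposition $a=b$. Along a $0$-edge, $A$ is constant, hence so are $a$ and $b$, and hence so is this proposition.

A section of a proposition always preserves edges. This validates $\mathsf{refl}$, and proofs are unique. If the proposition has a section, then $a$ and $b$ agree on all of $|\Gamma|$. **This is the unrestricted reflection rule.** The two instances of the motive of $\mathsf J^\nu$ are then the same marked type, and we interpret $\mathsf J^\nu$ by its branch.

### 4.4 Internal parametricity

**Faces and systems.** We interpret $\mathbb I$ and $\mathbb F$ as $I$ and $\Omega$, plainly marked. The face formers are equality and the connectives, which send constant lines to constant lines. The face rules hold in the internal logic, since equations can be checked on a cover.

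A system is the union of its compatible branches. By Lemma 3.1, $\gamma$ lies in the domain of one branch, so the system preserves edges. Under $\bot$, the context is empty.

**Formation of $\mathsf{Glue}$ and $\mathsf{Weld}$.** We use §3.5. Let $k=0$. Then $P$ and $A$ are constant along $\gamma$. Assuming $P(\gamma_0)$, the line $\gamma$ is a $0$-edge of $|\Gamma,P|$, so $T$ is constant along it. Then $f\gamma$ is a $0$-edge in a constant function type, and is also constant. Corollary 3.4(2) applies.

**Their terms.** We use the ordinary constructors and eliminators. All equations follow from the ordinary ones and Lemma 3.7. It remains to check edges.

In these rules, $f$ is typed in $\P\backslash\sharp\backslash\Gamma$ under $P$. By (3), $f\gamma$ is therefore a $0$-edge whenever $\bar P$ holds. In that case it sends $k$-edges to $k$-edges.

- For $\mathsf{glue}(a,t)$, validity of $t$ gives (E), and validity of $a$ gives (G).
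- For $\mathsf{unglue}\,g$, the second alternative of (G) is the claim. In the first alternative the value is $f\,g$, and we use (E).
- For $\mathsf{weld}\,a$, condition (W) is immediate. Under $\bar P$ the value is $f\,a$, which gives (E).
- For $\mathsf{ind}^\nu_{\mathsf{Weld}}$, the line $w\gamma$ is a $(k\cdot\nu)$-edge. In the first alternative of (W), the result is $d(\gamma,w\gamma)$, a $k$-edge by (E). In the second, it is $c(\gamma,a)$ for a $(k\cdot\nu)$-edge $a$, again a $k$-edge.

**Path degeneracy.** Let $p$ be an element of $\Pi^\sharp I\,A$, where $A$ does not depend on the interval. The constant line at $p$ is a $0$-edge, and the identity line of $I$ is a $1$-edge. So $i\mapsto p(i)$ is a $0$-edge in a constant type, and is constant. This validates $\mathsf{degax}$.

### 4.5 Sizes and natural numbers

**Natural numbers.** We use $\mathbb N$, plainly marked, with ordinary recursion. By Lemma 3.1, the number being eliminated is constant along $\gamma$. Induction on that number shows that the result is a $k$-edge.

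**Sizes.** Put $\mathsf{Size}(W):=\mathbb N^{\{0,1\}^W}$, plainly marked. A section over $X$ is the same as a function from the vertices of $X$ to $\mathbb N$.

Define $0$, $\uparrow$ and $\sqcup$ at vertices as zero, successor and maximum. Define $\mathsf{fill}(P\,?\,n)$ to be $n$ at vertices satisfying $P$, and $0$ at the others. These operations are stable, and their inputs are constant along $0$-edges. So they are valid by Corollary 3.4(2).

Every vertex satisfies $\partial i$, so sizes that agree under $\partial i$ are equal. Let $m\le n$ be the proposition that holds at a cube iff the inequality holds at all its vertices. Each order axiom is true vertex by vertex.

**Fixpoints.** Let $Z_N\subseteq|\Gamma,n^\nu:\mathsf{Size}|$ consist of the cubes on which all vertices of $n$ are less than $N$. We define edge-preserving sections $g_N$ of $A$ over $Z_N$, starting from $Z_0=\emptyset$.

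Extend $Z_{N+1}$ by $m^\nu:\mathsf{Size}$ and $e:{\uparrow}m\le n$. Dropping $n$ and $e$ is an edge-preserving map from this context to $Z_N$. By the arguments for functions in §4.3,
$$g_{N+1}(n):=f\,n\,(\lambda m.\lambda e.\,g_N(m))$$
is defined and preserves edges.

Induction on $N$ shows that $g_{N+1}$ extends $g_N$, and that any two solutions of (1) agree on $Z_N$. The $Z_N$ cover the context. By Lemma 3.1, the union of the $g_N$ preserves edges. Its abstraction is the unique solution of (1), and uniqueness makes the operation stable.

This completes the induction. The type $\mathbf 0$ is interpreted by the empty presheaf, so it has no closed term. Theorem B follows. ∎

## 5. Canonicity

In this chapter we repeat the construction with a syntactic term attached to every semantic element. This is possible because, by Theorem 2.3, being a syntactic path or bridge is a property of a pointwise line.

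### 5.1 The syntax as a marked type

For a cube $W$, let $W^\P$ be the context $(i^\P:\mathbb I)_{i\in W}$. Left division does not change it. Working modulo definitional equality, let

- $\mathsf{Ty}(W)$ be the set of types in $W^\P$,
- $\mathsf{Tm}(A)$ be the set of terms of such a type $A$, and
- $\mathsf N\Gamma(W)$ be the set of substitutions $W^\P\to\Gamma$.

Face maps act on these by substitution. By cumulativity, $\mathsf{Tm}(\mathcal U_\ell)$ is a subobject of $\mathsf{Ty}$.

Put $\Theta_0:=(W^\P,i^\sharp:\mathbb I)$ and $\Theta_1:=(W^\P,i:\mathbb I)$. Then $\mu\backslash\Theta_k=\Theta_{k\cdot\mu}$.

A line of $\mathsf{Tm}$ at stage $W$ consists of a type and a term in $(W,i)^\P$. Call it a $k$-edge if it has representatives with $\Theta_k\vdash t:A$.

**Lemma 5.1.**

1. *$\mathsf{Tm}$ is a marked type over $\mathsf{Ty}$.*
2. *Suppose a line of $\mathsf N\Gamma$ has a $(k\cdot\mu)$-edge as its component at each $x^\mu$. Then it is represented by a substitution $\sigma:\Theta_k\to\Gamma$. Consequently, every derivable $\Gamma\vdash t:A$ sends it to a $k$-edge.*
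3. *Let $\sigma:\Theta_0\to\Gamma$, and consider an instance of a type formation rule in $\Gamma$. After substitution by $\sigma$, each of its arguments is equal to its own instance at $i=0$.*

*Proof.* Reflecting $\mathsf{degax}(\lambda i^\sharp.t)$ shows that, for a type $C$ in $\Delta$,
$$\Delta,i^\sharp:\mathbb I\vdash t:C\quad\text{implies}\quad\Delta,i^\sharp:\mathbb I\vdash t\equiv t[0/i]:C.\tag{4}$$

*Part 1.* Constant lines are $0$-edges by weakening. The $0$-edges are $1$-edges by lowering the modality of $i$. Suppose $\Theta_0\vdash t:A$, and $A$ is equal in $(W,i)^\P$ to a type $A_0$ of $W^\P$. By Theorem 2.3, this equation holds in $\Theta_1$. Conversion gives $\Theta_0\vdash t:A_0$, and (4) shows that $t$ is constant.

*Part 2.* We use induction on $\Gamma$, and suppose $\sigma$ has been constructed for an initial segment. A next component at $x^\mu:A$ has representatives $\mu\backslash\Theta_k\vdash t:A'$, where $A'\equiv A[\sigma]$ in $(W,i)^\P$. By Theorem 2.3, this equation holds in $\Theta_1$, so $t$ extends $\sigma$. For a face assumption, apply the same theorem to $P[\sigma]\equiv\top$.

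*Part 3.* Apply (4) to the arguments from left to right. The type of an argument, and any variable or face it binds, is built from earlier arguments. By conversion, these may be taken not to contain $i$. The bound variable or face can then be moved in front of $i$. For the argument $f$ of $\mathsf{Glue}$ or $\mathsf{Weld}$, note that $\P\backslash\Theta_0=\Theta_0$. ∎

### 5.2 Tracked types

**Definition 5.2.** A **tracked type** of level $\ell$ over $X$ consists of:

- a map $A^\circ:X\to\mathsf{Tm}(\mathcal U_\ell)\subseteq\mathsf{Ty}$;
- a marked type $A$ of level $\ell$ over $X$;
- a map $A\to\mathsf{Tm}(A^\circ)$, written $a\mapsto a^\circ$, that preserves $k$-edges over all lines of $X$.

The additional data and conditions are again given cube by cube. So the proof of Proposition 3.3 yields classifiers $G_0\subseteq G_1\subseteq\cdots$, where $G_\ell(W)$ is the set of tracked types of level $\ell$ over $\mathbf yW$.

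We make $G_\ell$ a tracked type over $\mathcal U_\ell$ using $A\mapsto A^\circ$. Its $0$-edges are the constant lines. Its $1$-edges are the lines whose image is a $1$-edge of $\mathsf{Tm}$.

All other type formers follow one recipe. Suppose we have an instance $S^\circ$ of a syntactic type former, with tracked arguments lying over its syntactic arguments. Let $S$ be the marked type that Chapter 4 builds from the tracked arguments. Define
$$S^*:=\{(t,v):\mathsf{Tm}(S^\circ)\times S\mid t\Vdash v\},\qquad(t,v)^\circ:=t,$$
where $\Vdash$ is given below. Faces, sizes and functions enter the construction of $S$ through their second components, except that the identity type compares entire elements.

| Type former | $t\Vdash v$ |
|---|---|
| $\mathbb I$, $\mathsf{Nat}$ | $t$ is the name, endpoint or numeral $v$ |
| $\mathbb F$ | $v\Rightarrow t=\top$ |
| $\mathsf{Size}$, $\le$, $=$ | always |
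| $\Pi^\mu$ | $\forall a.\ (v\,a)^\circ=t\,a^\circ$ |
| $\Sigma^\mu$ | $\exists a,b.\ v=[a,b]\wedge t=(a^\circ,b^\circ)$ |
| $\mathsf{Glue}$ | $(\mathsf{unglue}\,v)^\circ=\mathsf{unglue}\,t\ \wedge\ (P\Rightarrow v^\circ=t)$ |
| $\mathsf{Weld}$ | $(P\wedge v^\circ=t)\ \vee\ \exists a.\ v=\mathsf{weld}\,a\wedge t=\mathsf{weld}\,a^\circ$ |

A line of $S^*$ is a $k$-edge if both its components are. Condition (D) is inherited from the two factors, so $S^*$ is a tracked type. The clause for $\mathbb F$ ensures that a syntactic face holds wherever its semantic counterpart does.

**Lemma 5.3.** *For $\mathbb I$, $\mathsf{Nat}$, $\Sigma^\mu$ and $\mathsf{Weld}$, the projection $S^*\to S$ is an isomorphism of underlying types. For $\mathsf{Glue}$ and $\mathsf{Weld}$, over $X|P$ we have $t\Vdash v$ iff $t=v^\circ$.*

*Proof.* For $\mathbb I$ and $\mathsf{Nat}$ this is clear.

For $\Sigma^\mu$, let $(a,b)$ be a $0$-pair over a constant line. Apply Lemma 5.1(2) to the term $(x,y)$ in the context $W^\P,x^\mu:A,y:B$. It shows that $(a^\circ,b^\circ)$ is a $0$-edge of $\mathsf{Tm}$ over a constant type, and hence is constant. So syntactic pairing descends to the quotient, and $\Vdash$ is the graph of the resulting map.

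Over $X|P$, the claim follows from the computation rules and the equation $(f\,u)^\circ=f^\circ u^\circ$. At a cube where $P$ fails, every element of a $\mathsf{Weld}$ type is uniquely of the form $\mathsf{weld}\,a$. ∎

For $\mathsf{Glue}$ and $\mathsf{Weld}$, we rename $(v^\circ,v)$ to $v$ at cubes where $P$ holds. This is the usual strictification of $\mathsf{Glue}$. Since $v\mapsto v^\circ$ preserves edges, both types now equal $T$ over $X|P$ as tracked types.

### 5.3 The interpretation

We modify §4.1 as follows. An environment now also contains a context $\Delta$ with only pointwise variables, and a map $\delta:X\to\mathsf N\Delta$. A binder extends $\delta$ by $a^\circ$, where $a$ is the generic element. A face restricts $X$ to its second component.

A clause is defined only when two further conditions hold. The premises of its typing rule must be derivable in $\Delta$, and each argument $s$ must satisfy $[\![s]\!]^\circ=s[\delta]$. The clauses are:

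- Type formers are interpreted as in §5.2.
- A constructor or primitive operation $t$ of a type in the table has value $(t[\delta],v)$, where $v$ is its value from Chapter 4.
- Eliminators act as in Chapter 4 on the second component of their principal argument. For $\Sigma^\mu$, $\mathsf{Weld}$ and $\mathsf{Nat}$, Lemma 5.3 lets us regard the motive as a type over $S$.
- Variables and systems are unchanged. The value of $\mathsf{fix}\,f$ is the solution of (1) over $(\mathsf{fix}\,f)[\delta]$.

These operations are stable. They depend only on the values of the arguments and on the equality classes of their syntactic instances. Since $t[\sigma][\delta]=t[\sigma\delta]$, the proof of Lemma 4.1 applies to well-typed substitutions $\sigma$.

Interpret contexts as before. The maps $a\mapsto a^\circ$ assemble into $\delta:|\Gamma|\to\mathsf N\Gamma$, where $\mathsf N\Gamma$ does not depend on the modalities in $\Gamma$.

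**Proposition 5.4.** *Every derivable judgement is valid for this interpretation. Moreover, if $\Gamma\vdash t:A$, then $[\![A]\!]^\circ=A[\delta]$ and*
$$[\![t]\!]^\circ=t[\delta].\tag{5}$$

*Proof.* We use induction on derivations. The components of $\delta$ preserve edges. So by Lemma 5.1(2), $t[\delta]$ preserves edges for every derivable $t$. This handles all first components.

**Structure.** Variables, conversion, congruence and cumulativity are treated as before.

**Formation rules.** Equation (5) holds by definition, and it implies that $1$-edges are sent to $1$-edges of $G_\ell$. Along a $0$-edge, the tracked arguments are constant by the proofs in Chapter 4. The syntactic arguments are constant by Lemma 5.1(3). By stability, the resulting type is constant.

**Constructors.** Equation (5) holds by definition. The second component exists and preserves edges by the proofs in Chapter 4. It remains to check $t[\delta]\Vdash v$, using (5) for the arguments.

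For abstraction, this is the $\beta$-rule. For $\mathsf{glue}$, it is the equation for $\mathsf{unglue}(\mathsf{glue}(a,t))$ together with the equation under $P$. For the face formers, it follows from the rules saying when a face holds. For pairs, $\mathsf{weld}$, endpoints, zero and successor, it is the definition of $\Vdash$. In the other cases there is nothing to check.

**Path degeneracy.** We must show that $p$ and $\lambda i.\,p\,0$ have equal values. Their first components agree by (4). The identity line of the tracked interval is a $1$-edge, since $\Theta_1\vdash i:\mathbb I$. So their second components agree by the argument of §4.4.

**Eliminators and systems.** The second component of an edge is an edge, so the earlier proofs of edge preservation apply. We check (5).

For application and $\mathsf{unglue}$, it is part of $\Vdash$. For pairs and $\mathsf{Weld}$, the relation $\Vdash$ puts the syntactic and semantic arguments in the same case. The computation rule for that case reduces (5) to the hypothesis on the branch, or, for a projection, proves it outright. For $\mathsf{Nat}$, use the computation rules and induction on the numeral. For a system, check (5) on each member of the cover.

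For $\mathsf J$, the endpoints have equal values. The proof equals $\mathsf{refl}$ by uniqueness of identity proofs, so the computation rule applies.

**Fixpoints.** Repeat the recursion of §4.5, bounding the second component of $n$ and maintaining
$$g_N(n)^\circ=(\mathsf{fix}\,f)[\delta]\ n^\circ.$$
As first components of the two abstractions, take the instances of $\lambda m.\lambda e.\,\mathsf{fix}\,f\,m$ and $\lambda e.\,\mathsf{fix}\,f\,m$. The invariant for $g_N$ gives $\Vdash$ for both. Equation (1) then gives the invariant for $g_{N+1}$. Uniqueness over $(\mathsf{fix}\,f)[\delta]$ follows by the same induction as before.

**Equations.** The computation rules of eliminators, systems and $\mathsf{fix}$ hold by construction. The equations for $\mathsf{Glue}$ and $\mathsf{Weld}$ under $P$ hold by the renaming. Reflection holds because the identity type compares entire elements. Proof by cases is equality on a cover.

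Every remaining equation is between terms of a type in the table. Their first components agree by (5), because the equation is derivable. Their second components agree as in Chapter 4. ∎

*Proof of Theorem C.* Let $t:\mathsf{Nat}$ be closed, and evaluate $[\![t]\!]$ at the $0$-cube. By (5), the value is a pair $(t,n)$ with $t\Vdash n$. This says that $t\equiv\mathsf s^n0$. Distinct numerals have distinct values in the model of Chapter 4, so $n$ is unique.

For a closed term $t$ of a type $\Sigma^\mu(x:A).B$, the same evaluation gives $t\Vdash v$ for some $v$. Hence $t\equiv(a^\circ,b^\circ)$ for closed terms $a^\circ$ and $b^\circ$. ∎
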